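\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Construction}[Theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\CCC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\uni}{\mathbf{1}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bW}{\overline{W}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cyc}{\operatorname{Cyc}}
\newcommand{\Cob}{\operatorname{Cob}}
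\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\LMod}{\operatorname{LMod}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\colim}{\operatorname{colim}}

\begin{document}

\title[Cyclic words and the Bogomolov-Tian-Todorov theorem]{Cyclic words and the Bogomolov-Tian-Todorov theorem for Calabi-Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

By work of Bogomolov, Tian and Todorov \cite{Bo}, \cite{Ti}, \cite{To}, a compact Calabi-Yau manifold has a smooth space of deformations. In fact the differential graded (dg) Lie algebra which governs these deformations is \emph{quasi-abelian}, that is, quasi-isomorphic to one whose bracket vanishes. Iacono and Manetti \cite{IM} deduce this from three facts: the Hodge-de Rham spectral sequence degenerates, contraction with a volume form is injective on cohomology, and contractions and Lie derivatives satisfy Cartan's identities.

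For a Calabi-Yau category the first fact is a theorem of Kaledin, and the second follows from the definition. The difficulty lies in the third. On Hochschild chains Cartan's identities hold only up to homotopy, and the higher homotopies have to be controlled (cf.\ \cite{Ge}, \cite{Ts}). In this note we replace Hochschild chains by a quasi-isomorphic complex on which the identities hold exactly. This gives a short proof of the following theorem of Iwanari \cite{I2}.

\begin{Theorem}\label{main}
Over a field $k$ of characteristic zero, let $\CCC$ be a smooth and proper $k$-linear stable $\infty$-category which admits a Calabi-Yau structure. Then the dg Lie algebra $\GG_{\CCC}=\mathcal{HH}^\bullet(\CCC/k)[1]$ of Hochschild cochains is quasi-abelian.
\end{Theorem}

(In \cite{I2} smoothness is part of the definition of a Calabi-Yau structure.)

The statement goes back to Katzarkov, Kontsevich and Pantev \cite[4.4.1]{KKP}. They proposed to combine an action of the framed little disks operad with a theorem on degenerate BV algebras (see also \cite{Te}). Tu \cite{Tu} carried this out for cyclic $A_\infty$-algebras, using the formality of that operad. The action for general Calabi-Yau categories was constructed by Brav and Rozenblyum \cite{BR}. Iwanari gave two proofs by period maps. The first \cite{I1} treats dg algebras and relies on the formality of the Kontsevich-Soibelman operad. The second \cite{I2} uses the action of that operad, factorization homology and nonabelian Poincar\'e duality. Our proof shares Kaledin's theorem with these arguments. Beyond it, we need only the bar resolution and the minimal model of a dg Lie algebra.

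After fixing notation in Section~\ref{prelim}, we construct the new complex in Section~\ref{cartansection}. For a dg algebra $A$, consider cyclic words in the letters of $A\oplus\eps A$, where $\eps$ is an odd variable. A cochain $x$ acts on such words, and so do $\eps x$ and $\partial/\partial\eps$. Cartan's identities are the evident relations among these three operators. For every $p\ge1$, the words containing $\eps$ exactly $p$ times compute Hochschild homology. Inserting the letter $\eps$ is a quasi-isomorphism from each of these complexes to the next, and our complex is the colimit. In Section~\ref{obssection} we show that exact Cartan identities force obstructions to vanish, and Section~\ref{proofsection} puts the two steps together. We work throughout with the Gerstenhaber bracket. Appendix~\ref{app}, which is independent of the proof, checks that this agrees with the definition of $\GG_{\CCC}$ through $\mathbf{E}_2$-algebras used in \cite{I2}.

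Several ingredients are borrowed. The cyclic complex of $A\oplus\eps A$, and the description of its pieces by cyclic tensor powers, are a special case of a construction of Quillen \cite{Q2}; he also described cyclic words inside the bar construction \cite{Q1}. The dual of this complex is the noncommutative de Rham complex of Kontsevich and Soibelman \cite{Ko}, \cite{KS}, where Cartan's identities are well known. A different use of noncommutative forms for a related purpose is in \cite{GS}. The criterion of Section~\ref{obssection} is a case of the method of Cartan homotopies of Fiorenza, Iacono and Manetti \cite{FM}, \cite{IM}, \cite[Theorem 3.3]{Ia}; we include a direct proof. The injectivity hypothesis of Theorem~\ref{general} is that of \cite[Theorem 5.2]{I2}. The step which we have not found in the literature is the passage to the colimit, Proposition~\ref{strict}.

\section{Preliminaries}\label{prelim}

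The base field $k$ has characteristic zero. Gradings are cohomological, commutators are graded, and the Koszul sign rule applies whenever symbols are permuted. We fix a unital dg algebra $(A,d)$ and use the following notation.
\begin{itemize}
\item $W=A[1]$, and $s:A\to W$ is the shift, of degree $-1$.
\item $\uni=s1\in W$ and $\bW=W/k\uni$.
\item $T(E)=\bigoplus_{n\ge0}E^{\otimes n}$ is the tensor coalgebra of a graded vector space $E$.
\item $\tau$ is the cyclic rotation of $E^{\otimes n}$, $n\ge1$, and $N=1+\tau+\dots+\tau^{n-1}$.
\item $A^e=A\otimes A^{op}$, and $X_\natural=X\otimes_{A^e}A=X/[A,X]$ for a dg bimodule $X$.
\end{itemize}

\subsection{Hochschild cochains}
Put $\cc(E)=\Hom(T(E),E)$. Each $f\in\cc(E)$ extends to a coderivation $\hat f=\sum\id^{\otimes i}\otimes f\otimes\id^{\otimes j}$ of $T(E)$. The commutator of coderivations makes $\cc(E)$ a graded Lie algebra; this is the Gerstenhaber bracket. The structure of $A$ is the element $m\in\cc(W)$ of degree one with components
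\[
m(sa)=-s(da),\qquad m(sa,sa')=(-1)^{|a|}s(aa').
\]
It satisfies $[m,m]=0$. Let $\g_A\subset\cc(W)$ consist of the normalized cochains, those which vanish as soon as one argument is $\uni$. With the differential $\delta=[m,-]$, this is the Hochschild dg Lie algebra of $A$. The element $\uni$, viewed as a cochain with no arguments, satisfies
\begin{equation}\label{central}
\delta\uni=0,\qquad [\uni,x]=0\quad\text{for all }x\in\g_A.
\end{equation}

\subsection{Hochschild chains and the cap product}\label{capsection}
Let $P=A\otimes T(\bW)\otimes A$ be the normalized bar resolution, with augmentation $\mu:P\to A$. Its differential acts on $a[w_1|\cdots|w_n]a'$ by $m$ between the brackets, and at the two ends by the operations
\begin{equation}\label{ends}
a\mapsto da,\qquad (a,sa')\mapsto-(-1)^{|a|}aa',\qquad (sa,a')\mapsto aa'.
\end{equation}
Deconcatenation is a map of dg bimodules $\Delta:P\to P\otimes_AP$, with counit $\mu$. For $x\in\g_A$ let $\tilde x:P\to A$ be the bimodule map extending $s^{-1}x$. This identifies $\g_A$ with $\Hom_{A^e}(P,A)[1]$. A cocycle $x$ thus has a class $[x]$ in $HH^*(A)=\Ext^*_{A^e}(A,A)$, and $[\uni]$ is the identity.

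The Hochschild chain complex is $C(A)=P_\natural=A\otimes T(\bW)$. We write $b$ for its differential and $HH_*(A)$ for its homology. Connes' operator is
\[
B(a\otimes w_1\otimes\cdots\otimes w_n)=1\otimes N(sa\otimes w_1\otimes\cdots\otimes w_n).
\]
For every semi-free bimodule resolution $Q\to A$, the homology of $Q_\natural$ is canonically $HH_*(A)$. The \emph{cap product} is the action of $\Ext^*_{A^e}(A,A)$ on the first factor of $A\otimes^{\mathbf L}_{A^e}A$. Thus, if a closed bimodule map $\phi:Q\to Q'$ between two such resolutions represents $\gamma\in HH^*(A)$, then $\phi_\natural$ induces $\gamma\cap-$ on $HH_*(A)$.

\subsection{Mixed complexes}
A mixed complex $(M,b,B)$ is a graded vector space with operators of degrees $1$ and $-1$ such that $b^2=B^2=[b,B]=0$. With $u$ a variable of degree two, put
\[
F=M[[u]],\qquad V=F[u^{-1}],\qquad D=b+uB.
\]
We call $M$ \emph{degenerate} if $H(F,D)\to H(M,b)$ is surjective. This is the degeneration at $E_1$ of the spectral sequence of the $u$-adic filtration. The property clearly passes from the source of a quasi-isomorphism of mixed complexes to its target. By the long exact sequence of $0\to F\xrightarrow{u}F\to M\to0$, it implies that $u$ is injective on $H(F,D)$. Hence, for degenerate $M$,
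\begin{equation}\label{strictness}
DV\cap u^jF=D(u^jF)\qquad\text{for all }j\in\ZZ.
\end{equation}

\begin{Theorem}[Kaledin \cite{Ka}; see also \cite{Ma}]\label{kaledin}
Suppose that $A$ is smooth (perfect as an $A^e$-module) and proper ($\dim_kH^*(A)<\infty$). Then $(C(A),b,B)$ is degenerate.
\end{Theorem}

\section{An exact Cartan calculus}\label{cartansection}

This section leads to Proposition~\ref{strict}, which puts the following structure on a model of $C(A)$. The dg algebra $A$ is arbitrary.

\begin{Definition}
A \emph{Cartan calculus} of a dg Lie algebra $(\g,\delta)$ on a mixed complex $(M,b,B)$ is a linear family of operators $\iota_x$ on $M$, of degree $|x|+1$ for $x\in\g$, such that, with $L_x=[B,\iota_x]$,
\begin{equation}\label{cartan}
[b,\iota_x]=-\iota_{\delta x},\qquad[\iota_x,\iota_y]=0,\qquad[\iota_x,L_y]=\iota_{[x,y]}.
\end{equation}
\end{Definition}

\subsection{Cyclic words}
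Let $\Cyc(E)=\bigoplus_{n\ge1}E^{\otimes n}/(1-\tau)$ be the space of cyclic words in $E$. For $f:E^{\otimes r}\to E$ and a word $w$ of length $n$, put
\[
\rho(f)w=(f\otimes\id^{\otimes(n-r)})Nw
\]
if $r\le n$, and $\rho(f)w=0$ otherwise. So $\rho(f)$ is the sum of all ways to apply $f$ to $r$ cyclically consecutive letters. For $r=0$ it inserts the letter $f$ into each of the $n$ gaps.

\begin{Lemma}\label{action}
The map $\rho:\cc(E)\to\End(\Cyc(E))$ preserves brackets.
\end{Lemma}

\begin{proof}
The map $N:\Cyc(E)\to T(E)$, which cuts a cyclic word open at each gap, is injective in characteristic zero. We have $N\rho(f)=\hat fN$, because both sides sum over the pairs consisting of a block to which $f$ is applied and a cut outside this block. Hence $\rho(f)$ is the restriction of $\hat f$ to the image of $N$.
\end{proof}

\begin{Construction}
Let $k[\eps]$ be the exterior algebra on a generator of degree $-1$, and take
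\[
E=k[\eps]\otimes W=W\oplus\eps W.
\]
We call the letters in $\eps W$ \emph{marked}. Multilinear extension over $k[\eps]$ is a map of graded Lie algebras $k[\eps]\otimes\cc(W)\to\cc(E)$. The operator $\partial_\eps=\partial/\partial\eps$ on $E$ is a further element of $\cc(E)$, of degree one. For $x,y\in\cc(W)$ we have
\begin{equation}\label{cone}
[\partial_\eps,\partial_\eps]=[\partial_\eps,x]=[\eps x,\eps y]=0,\qquad[\partial_\eps,\eps x]=x,\qquad[\eps x,y]=\eps[x,y].
\end{equation}

Let $K=\Cyc(\bW\oplus\eps W)$ be the quotient of $\Cyc(E)$ by the words which contain the unmarked letter $\uni$. The operators
\[
b=\rho(m),\qquad\partial=\rho(\partial_\eps),\qquad L_x=\rho(x),\qquad i_x=\rho(\eps x)\qquad(x\in\g_A)
\]
descend to $K$. For the last three, the reason is that $\partial_\eps$, $x$ and $\eps x$ vanish when $\uni$ is an argument. For $b$, note that $m(\uni)=0$, $m(\uni,v)=v$ and $m(v,\uni)=-(-1)^{|v|}v$ for $v\in E$, so the two terms which multiply $\uni$ by a neighbour cancel. Finally put
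\[
e=i_{\uni}.
\]
This operator has degree $-2$. It inserts the marked letter $\eps\uni$ into each gap.
\end{Construction}

\begin{Lemma}\label{relations}
On $K$ we have $b^2=\partial^2=[b,\partial]=0$ and
\[
[\partial,i_x]=L_x,\qquad[b,i_x]=-i_{\delta x},\qquad[i_x,i_y]=0,\qquad[i_x,L_y]=i_{[x,y]}.
\]
Moreover, $e$ commutes with $b$, $\partial$, $i_x$ and $L_x$.
\end{Lemma}

\begin{proof}
The relations follow by applying Lemma~\ref{action} to \eqref{cone} and to $[m,m]=0$. Now put $x=\uni$ in them. The last assertion follows from \eqref{central} and from $L_{\uni}=0$, which holds on $K$ because $L_{\uni}$ inserts the unmarked letter $\uni$.
\end{proof}

\subsection{Words with $p$ marked letters}
Let $K_p\subset K$ be spanned by the words with exactly $p$ marked letters. The operators $b$ and $L_x$ preserve $p$, the operator $\partial$ lowers it by one, and $i_x$ raises it by one. Put $M_p=K_p[-2p]$. This even shift amounts to identifying a marked letter $\eps sa$ with $a\in A$.

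\begin{Lemma}\label{homology}
We have $(M_1,b,e\partial)=(C(A),b,B)$. For all $p\ge1$ there are isomorphisms $H(M_p,b)\simeq HH_*(A)$, the identity for $p=1$, under which $i_x:M_p\to M_{p+1}$ induces $p\,[x]\cap-$ for every cocycle $x\in\g_A$.
\end{Lemma}

\begin{proof}
Let $P_p=P\otimes_A\cdots\otimes_AP$, with $p$ factors. This is a semi-free bimodule resolution of $A$ with augmentation $\mu^{\otimes p}$. So the complex
\[
(P_p)_\natural=(A\otimes T(\bW))^{\otimes p}
\]
has homology $HH_*(A)$. The group $\ZZ/p$ acts on it by rotating the factors. Reading the letters from $A$ as marked letters, we identify the coinvariants with $M_p$. This respects the differentials: $m$ vanishes on two marked letters, and on arguments containing one marked letter it is given by \eqref{ends}. For $p=1$ we get $M_1=C(A)$. Here $\partial$ erases the mark and $e$ inserts a marked unit in each gap, so $e\partial=B$.

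Let $\pi_j:P_p\to P$ apply $\mu$ to all factors but the $j$-th. It is a map of resolutions of $A$, so $(\pi_j)_\natural$ induces the identity of $HH_*(A)$. If $\sigma$ is the rotation which moves the last factor to the front, then $(\pi_1)_\natural\sigma=(\pi_p)_\natural$. Thus $\ZZ/p$ acts trivially on homology. As the characteristic is zero, the projection $(P_p)_\natural\to M_p$ is a quasi-isomorphism. This defines $H(M_p,b)\simeq HH_*(A)$.

Since $\eps^2=0$, the cochain $\eps x$ vanishes on blocks containing a marked letter. So $i_x$ chooses one of the $p$ arcs between consecutive marked letters, chooses a possibly empty block in that arc, and replaces the block by the marked value of $x$. In other words, $i_x$ is induced by the sum of the $p$ bimodule maps $P_p\to P_{p+1}$ which apply
\[
P\xrightarrow{(\Delta\otimes\id)\Delta}P\otimes_AP\otimes_AP\xrightarrow{\id\otimes\tilde x\otimes\id}P\otimes_AP
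\]
to one factor. These maps are closed when $x$ is. The composite of the $j$-th map with $\mu^{\otimes(p+1)}$ is $\tilde x\pi_j$. Each of them therefore represents $[x]$, and induces $[x]\cap-$ by Section~\ref{capsection}.
\end{proof}

\begin{Proposition}\label{strict}
There are a quasi-isomorphism of mixed complexes $C(A)\to M$ and a Cartan calculus of $\g_A$ on $M$ such that, for every cocycle $x$, the operator $\iota_x$ induces $[x]\cap-$ on $H(M,b)\simeq HH_*(A)$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{relations}, each $(M_p,b,e\partial)$ is a mixed complex and $e:M_p\to M_{p+1}$ is a map of mixed complexes. Put
\[
M=\colim\bigl(M_1\xrightarrow{e}M_2\xrightarrow{e}M_3\xrightarrow{e}\cdots\bigr).
\]
By Lemma~\ref{homology} with $x=\uni$, the $p$-th arrow induces multiplication by $p$ on $HH_*(A)$. Hence $C(A)=M_1\to M$ is a quasi-isomorphism.

The maps $i_x:M_p\to M_{p+1}$ commute with $e$, so they define an operator $\iota_x$ on $M$, of degree $|x|+1$. The $L_x$ also pass to $M$, and $e$ induces the identity there. The relation $[e\partial,i_x]=eL_x$ therefore gives $[B,\iota_x]=L_x$, and the other relations of Lemma~\ref{relations} give \eqref{cartan}. Finally, $\iota_x$ acts on $H(M_1,b)$ as $H(e)^{-1}H(i_x)$. This is $[x]\cap-$ by the case $p=1$ of Lemma~\ref{homology}.
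\end{proof}

\section{Vanishing of obstructions}\label{obssection}

The goal of this section is Proposition~\ref{criterion}, a criterion for an arbitrary dg Lie algebra $\g$ to be quasi-abelian. We use the graded commutative algebras
\[
R=k[t_1,\dots,t_n]/(t_1^2,\dots,t_n^2),\qquad n\ge2,
\]
where the $t_i$ have arbitrary degrees. Write $\mm=(t_1,\dots,t_n)$ and $t=t_1\cdots t_n$, so that $\mm^n=kt$ and $\mm^{n+1}=0$. Call a cocycle $x\in\g$ an \emph{obstruction} if, for some such $R$, there is $\alpha\in\mm\otimes\g$ of degree one with
\begin{equation}\label{obstruction}
\delta\alpha+\tfrac12[\alpha,\alpha]=t\otimes x.
\end{equation}

\begin{Lemma}\label{minimal}
If every obstruction is a coboundary, then $\g$ is quasi-abelian.
\end{Lemma}

\begin{proof}
We use the minimal model theorem \cite[Sections 10.3 and 11.4]{LV}. There are an $L_\infty$-structure $(l_j)_{j\ge2}$ on $H=H(\g)$ and an $L_\infty$-morphism $(f_j)_{j\ge1}:H\to\g$ such that $f_1$ sends each class to a representing cocycle. If all $l_j$ vanish, then $\g$ is quasi-abelian. We regard $l_j$ and $f_j$ as graded symmetric maps on $H[1]$.

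Suppose that $l_n$ is the first nonzero operation, and that $h=l_n(h_1,\dots,h_n)\ne0$ for homogeneous $h_i\in H[1]$. Take $|t_i|=-|h_i|$ and $\beta=\sum t_ih_i$. Then
\[
\kappa:=\sum_{j\ge2}\tfrac1{j!}\,l_j(\beta,\dots,\beta)=\pm t\otimes h.
\]
Put $\alpha=\sum_{j\ge1}\frac1{j!}f_j(\beta,\dots,\beta)$. The equation defining an $L_\infty$-morphism, evaluated on $\exp\beta$, gives
\[
\delta\alpha+\tfrac12[\alpha,\alpha]=\pm\sum_{j\ge0}\tfrac1{j!}\,f_{j+1}(\kappa,\beta,\dots,\beta)=\pm t\otimes f_1(h),
\]
because $\mm t=0$. Thus $\pm f_1(h)$ is an obstruction which is not a coboundary.
\end{proof}

\begin{Proposition}\label{criterion}
Suppose that $\g$ has a Cartan calculus on a degenerate mixed complex $M$, and that $x\mapsto\iota_x$ induces an injection $H(\g)\to\End(H(M,b))$. Then $\g$ is quasi-abelian.
\end{Proposition}

\begin{proof}
Let $x$ and $\alpha$ satisfy \eqref{obstruction}. By Lemma~\ref{minimal} and the injectivity, it is enough to show that $\iota_x$ acts by zero on $H(M,b)$.

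Put $I_y=u^{-1}\iota_y$, an operator on $V=M((u))$, and extend scalars to $R$. Then $I_\alpha$ is nilpotent of degree zero. By \eqref{cartan},
\[
[D,I_\alpha]=L_\alpha-I_{\delta\alpha},\qquad[[D,I_\alpha],I_\alpha]=-I_{[\alpha,\alpha]},
\]
and the next commutator with $I_\alpha$ vanishes. Therefore
\begin{equation}\label{conjugate}
D_\alpha:=\exp(-I_\alpha)\,D\exp(I_\alpha)=D+L_\alpha-I_{t\otimes x}.
\end{equation}
If $\omega\in R\otimes V$ and $D_\alpha\omega\in\mm^j\otimes V$, then modulo $\mm^{j+1}$ we have
\begin{equation}\label{leading}
D_\alpha\omega\equiv\exp(I_\alpha)D_\alpha\omega=D(\exp(I_\alpha)\omega).
\end{equation}
In this case the coefficients in $D_\alpha\omega$ of the monomials of length $j$ lie in $DV$.

By degeneration, any class in $H(M,b)$ is represented by the constant term $z$ of a $D$-cycle $\omega_1\in F$. We construct $\omega_1,\dots,\omega_n\in R\otimes F$, all congruent modulo $\mm$, with $D_\alpha\omega_j\in\mm^j\otimes V$. Suppose that $\omega_j$ is given and $j<n$. The operator $D+L_\alpha$ preserves $R\otimes F$, and $t\in\mm^{j+1}$. So by \eqref{conjugate} and \eqref{leading}, the coefficients of length $j$ in $D_\alpha\omega_j$ lie in $DV\cap F$, which is $DF$ by \eqref{strictness}. Hence $D_\alpha\omega_j\equiv D\eta\equiv D_\alpha\eta$ modulo $\mm^{j+1}$ for some $\eta\in\mm^j\otimes F$, and we put $\omega_{j+1}=\omega_j-\eta$.

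At the last step $D_\alpha\omega_n=t\otimes c$. Here $c\in DV$ by \eqref{leading}, and $c\equiv\pm u^{-1}\iota_xz$ modulo $F$ by \eqref{conjugate}. Thus $c\in D(u^{-1}F)$ by \eqref{strictness}. Comparing coefficients of $u^{-1}$, we find that $\iota_xz$ is a $b$-boundary.
\end{proof}

\section{Proof of the theorem}\label{proofsection}

\subsection{}
We first record what the two previous sections give without any finiteness assumption.

\begin{Theorem}\label{general}
Let $A$ be a dg algebra such that $C(A)$ is degenerate and the map
\[
HH^*(A)\longrightarrow\End(HH_*(A)),\qquad\gamma\mapsto\gamma\cap-
\]
is injective. Then $\g_A$ is quasi-abelian.
\end{Theorem}

\begin{proof}
The mixed complex $M$ of Proposition~\ref{strict} is degenerate, because it receives a quasi-isomorphism from $C(A)$. Its Cartan calculus induces the cap product. So Proposition~\ref{criterion} applies.
\end{proof}

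\subsection{}
Let $\CCC$ be as in Theorem~\ref{main}. By smoothness the identity functor of $\Ind(\CCC)$ is compact. It therefore lies in the thick subcategory generated by finitely many functors $\Hom(X_i,-)\otimes Y_i$ with $X_i,Y_i\in\CCC$, and then $\bigoplus Y_i$ is a compact generator. Hence $\Ind(\CCC)\simeq\LMod_A$ for a dg algebra $A$, which is smooth and proper. The dg Lie algebra $\GG_{\CCC}$ is represented by $\g_A$ (see Appendix~\ref{app}).

Put $A^!=\RHom_{A^e}(A,A^e)$. Since $A$ is a perfect bimodule, there is an isomorphism
\begin{equation}\label{dual}
X\otimes^{\mathbf L}_{A^e}A\simeq\RHom_{A^e}(A^!,X),
\end{equation}
natural in the bimodule $X$. A \emph{Calabi-Yau structure} of dimension $n$ is a negative cyclic class whose image $\xi\in HH_n(A)$ corresponds under \eqref{dual} to an isomorphism $A^![n]\to A$ in the derived category of bimodules (\cite{BD}, \cite[Section 5.2]{I2}).

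\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{kaledin}, $C(A)$ is degenerate. Let $\gamma\in\Ext^*_{A^e}(A,A)$. By the naturality of \eqref{dual}, the class $\gamma\cap\xi$ corresponds to the composite $\gamma\circ\xi$. Since $\xi$ is an isomorphism, $\gamma\cap\xi=0$ implies $\gamma=0$. Thus Theorem~\ref{general} applies.
\end{proof}

\appendix

\section{The two definitions of the Lie structure}\label{app}

We recall how $\GG_{\CCC}$ is defined in \cite[Sections 2.2, 2.4 and 3.2]{I2}, for $\Ind(\CCC)\simeq\LMod_A$. Let $\Lie_k$ and $\Alg_k$ be the $\infty$-categories of dg Lie algebras and of dg algebras, with the monoidal structures $\times$ and $\otimes$. The endomorphisms of the identity functor of $\LMod_A$ form a monoid $Z(A)$ in $\Alg_k$, that is, an $\mathbf{E}_2$-algebra. Its underlying complex is $\RHom_{A^e}(A,A)$. By its universal property, an action of a monoid $S$ on $A$ in $\Alg_k$ gives a map of monoids $S\to Z(A)$, adjoint to the bimodule map $S\otimes A\to A$.

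The enveloping algebra functor $U:\Lie_k\to\Alg_k$ is symmetric monoidal, so its right adjoint takes $Z(A)$ to a monoid $Z(A)^L$ in $\Lie_k$. The loop functor $\Omega$ is an equivalence from $\Lie_k$ to monoids in $\Lie_k$, and $\GG_{\CCC}$ is defined by $\Omega\GG_{\CCC}\simeq Z(A)^L$.

We need two known facts about the cobar construction $\Cob$ of conilpotent dg coalgebras.
\begin{enumerate}
\item Milgram's map $\Cob(Y\otimes Y')\to\Cob(Y)\otimes\Cob(Y')$, given by the sum of the two universal twisting cochains, is a quasi-isomorphism \cite{Mi}. (No bound on degrees is needed. Filtering by the coradical filtrations and then by the number of letters reduces to zero reduced coproducts, where the assertion is that a tensor product of two free algebras is Koszul.) So $\Cob$ is a symmetric monoidal functor to $\Alg_k$. On cocommutative coalgebras it equals $U\mathcal L$, where $\mathcal L$ is Quillen's Lie cobar construction.
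\item For a dg Lie algebra $\g$, the product of $U\g$ makes $\mathcal L(U\g)$ a monoid in $\Lie_k$. This monoid is equivalent to $\Omega\g$, by Safronov \cite[Proposition 2.13 and the comparison with $U$ preceding it]{Sa}.
\end{enumerate}

\begin{Proposition}
For any dg algebra $A$ we have $\Omega\g_A\simeq Z(A)^L$ as monoids. Hence $\g_A\simeq\GG_{\CCC}$.
\end{Proposition}

\begin{proof}
Write $\g=\g_A$, and let $T=(T(W),\hat m)$ be the bar construction. Then $Q=\Cob(T)$ is quasi-isomorphic to $A$ with a new unit adjoined, which is $A\times k$. Since $\g$ acts on $T$ by coderivations, $U\g$ acts on $T$ in the category of conilpotent dg coalgebras. By (1), the monoid $\Cob(U\g)$ acts on $Q$. This gives maps of monoids
\[
U\mathcal L(U\g)=\Cob(U\g)\longrightarrow Z(A\times k)\simeq Z(A)\times k\longrightarrow Z(A),
\]
and by adjunction a map of monoids $\phi:\mathcal L(U\g)\to Z(A)^L$. By (2), it remains to see that $\phi$ is a quasi-isomorphism.

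By the Poincar\'e-Birkhoff-Witt theorem, $U\g$ is the Chevalley-Eilenberg coalgebra of the abelian dg Lie algebra $\g[-1]$. So the inclusion $\g[-1]\to\mathcal L(U\g)$ is a quasi-isomorphism. To compute $\phi$ on a nonzero cocycle $x\in\g$, restrict the action to the subcoalgebra $Y=k\oplus kx$ of $U\g$. The part of $\Cob(Y\otimes T)$ which is linear in $x$ is a shift of the standard bimodule resolution $Q\otimes T\otimes Q$ of $Q$. Milgram's map restricts to its augmentation. The action, followed by $Q\to A$, restricts to the bimodule map which sends $w\in T$ to $\pm s^{-1}x(w)$. Thus $\phi$ sends the class of $x$ to $\pm[x]\in\Ext^*_{A^e}(A,A)$, and so it is a quasi-isomorphism.
\end{proof}

\end{document}
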